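\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{The Oka Principle Fails for Stein Fibre Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic fibre bundle over $\C$ is trivial if its structure group is a Lie group. Demailly showed that this fails for infinite-dimensional groups, by producing a bundle with fibre $\C^2$ whose total space is not Stein. We show that the failure of the Stein property is not the only obstruction. Over every Stein manifold of positive dimension there are uncountably many pairwise non-isomorphic, topologically trivial holomorphic fibre bundles whose total spaces are Stein and whose common fibre has the density property. As a consequence, the Oka principle of Kutzschebauch and Ramos-Peon for parametrized finite sets does not extend to parametrized submanifolds, even when there is no local and no topological obstruction.
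\end{abstract}
\maketitle

\section{Introduction}

Let $W$ and $X$ be connected Stein manifolds. For an open set $U\subset W$, write $\Aut_U(X)$ for the group of holomorphic automorphisms of $U\times X$ of the form $\alpha(w,z)=(w,\alpha^w(z))$. A holomorphic fibre bundle $E\to W$ with fibre $X$ is obtained by gluing products with such automorphisms. It is \emph{topologically trivial} if its fibres can be identified with $X$ by a continuous family of biholomorphisms. This is automatic when $W$ is contractible.

\begin{definition}
A \emph{Stein bundle} is a holomorphic fibre bundle whose total space is a Stein manifold.
\end{definition}

If the transition maps take values in a complex Lie group $G$, then Grauert's Oka principle \cite{Gr} says that topological triviality of the $G$-bundle implies holomorphic triviality. Kutzschebauch and Ramos-Peon \cite{KR} proved the same for certain bundles whose structure group is the stabilizer of finitely many points in $\Aut(\C^n)$. They asked whether there is an Oka theory for the groups $\Aut(X)$, where $X$ has the density property; see also \cite{FL}.

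For bundles, one obstruction has long been known. Following Skoda's counterexample to the Serre problem \cite{Sk}, Demailly \cite{De} constructed bundles with fibre $\C^2$ over the disc and over $\C$ which are not Stein, and therefore not trivial; see also \cite{Ro}. So the natural form of Grauert's principle for $\Aut(X)$ is a statement about Stein bundles. For these there is no linear obstruction, since every additive Cousin problem for vertical vector fields is solvable by Cartan's theorem B. Our main result is that the principle fails nevertheless.

\begin{theorem}\label{thm:main}
Let $Y$ be a connected Stein manifold with the density property whose first Chern class does not vanish on $\pi_2(Y)$. Let $r\geq 2\dim Y+6$ and $X=Y\times\C^r$. Then over every connected Stein manifold $W$ of positive dimension there is a continuum of pairwise non-isomorphic Stein bundles with fibre $X$, all of which are topologically trivial. In particular, a Stein bundle over $\C$ need not be trivial.
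\end{theorem}

The fibre $X$ has the density property too. For an explicit example take
\[
Y=\{(\xi,\xi')\in\PP^1\times\PP^1;\ \xi'\neq\xi^2\},\qquad X=Y\times\C^{10}.
\]
The surface $Y$ is the complement of an ample section in a Hirzebruch surface, so it is affine and has the density property \cite{Do}. It is homotopy equivalent to $S^2$, and $c_1(Y)$ is the nonzero class of $(2,2)$ in $H^2(Y,\Z)=\Z^2/\Z(2,1)$. To our knowledge, no nontrivial Stein bundle over $\C$ or over the disc was known before, with any fibre.

The main theorem of \cite{KR} implies that finitely many distinct points of $\C^m$, $m\geq2$, depending holomorphically on $w\in\C$, can be moved to a constant position by an element of $\Aut_\C(\C^m)$. Because our bundles are Stein, they embed in Euclidean space, and we obtain the following contrast.

\begin{theorem}\label{thm:sub}
There are $m\geq 2$ and closed complex submanifolds $X_0\subset\C^m$ and $E\subset\C\times\C^m$, the latter with fibres $E_w\subset\C^m$, such that the equation
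\[
\alpha^w(E_w)=X_0
\]
has a solution $\alpha\in\Aut_U(\C^m)$ over a neighbourhood $U$ of each point of $\C$, has a continuous solution $\alpha:\C\to\Aut(\C^m)$, and has no solution in $\Aut_\C(\C^m)$.
\end{theorem}

\begin{remark*}
Our construction uses $c_1(X)\neq0$, and we do not know whether Theorem~\ref{thm:main} holds for the fibre $\C^n$. Nor do we settle the question in \cite{KR} about homotopy classes of \emph{maps} $W\to\Aut(X)$.
\end{remark*}

The obstruction we use is the following. A trivial bundle with fibre $X$ contains arbitrarily wide holomorphically convex tubes over a fixed disc. We build $E$ as a direct limit. At each step we attach very thin holomorphic discs along finitely many loops, chosen so that every wide tube which leaves the previous piece contains one of the loops. This destroys the convexity of the tube, but it is invisible over small open sets of the base, and so the limit is locally trivial.

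Several ingredients come from earlier work. Destroying holomorphic convexity by an analytic disc goes back to Wermer \cite{We}, and was used in direct limits by Wold \cite{Wo} and by Boc Thaler and Forstneri\v c \cite{BF}. The discs are attached by a gluing of Danielewski type, that is, by an affine modification \cite{KZ}. Shrinking into a normal bundle is the device behind the Runge tubes of Forstneri\v c and Wold \cite{FW}. The descending induction at the end is modelled on the unavoidable sets of Rosay and Rudin \cite{RR}.

Throughout, $\Delta_s\subset\C$ and $\B_s\subset\C^n$ are the open disc and ball of radius $s$ about $0$, where $n=\dim X$, and $\Delta=\Delta_1$. A manifold \emph{over $\C$} is a complex manifold with a holomorphic submersion to $\C$, always denoted $w$. A map \emph{over $\C$} is one which preserves $w$. Standard results of Stein and Oka theory are used as in \cite{F}.

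Section~\ref{sec:AL} recalls what we need about the density property. In Section~\ref{sec:discs} we attach discs to $\C\times X$ and embed compact pieces of the result back into $\C\times X$. Section~\ref{sec:proof} contains the inductive step and the proofs of both theorems. In Section~\ref{sec:last} we draw two further consequences and discuss the hypothesis on $c_1$.

\section{The Density Property and Thin Tubes}\label{sec:AL}

A Stein manifold has the \emph{density property} if its complete holomorphic vector fields generate a dense Lie subalgebra of all holomorphic vector fields. We use three known facts about such a manifold $X$ of dimension $n$; see \cite{V1,V2} and the survey \cite{FK}.
\begin{enumerate}
\item[(D1)] The product $X\times\C$ has the density property.
\item[(D2)] $X$ is an Oka manifold. Thus continuous maps from Stein manifolds to $X$ are homotopic to holomorphic ones, with approximation on holomorphically convex compact sets and interpolation on closed submanifolds.
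\item[(D3)] Every $x_0\in X$ lies in a Runge domain biholomorphic to $\C^n$, namely the basin of an automorphism with an attracting fixed point at $x_0$. Hence there is an injective holomorphic $\chi:\C^n\to X$ with $\chi(0)=x_0$ which maps closed balls to $\hol(X)$-convex sets.
\end{enumerate}
We also need the parametric Anders\'en--Lempert theorem.

\begin{theorem}[{\cite[Theorem 2.2]{KR}}]\label{AL}
Let $X$ be a Stein manifold with the density property, and let $S\subset\C\times X$ be compact. Let $F_\tau$, $\tau\in[0,1]$, be a smooth isotopy of injective holomorphic maps over $\C$ from a neighbourhood of $S$ into $\C\times X$, with $F_0=\id$. If every $F_\tau(S)$ is $\hol(\C\times X)$-convex, then $F_1$ is a uniform limit on $S$ of elements of $\Aut_\C(X)$.
\end{theorem}

The convexity hypothesis will be checked with the next lemma. We identify the base of a vector bundle with its zero section.

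\begin{lemma}\label{thin}
Let $V\to M$ be a holomorphic vector bundle over a Stein manifold, let $S\subset M$ be compact, and let $T\subset V|_S$ be compact and $\hol(V)$-convex. Let $\Theta_\tau$, $\tau\in[0,1]$, be a continuous family of holomorphic maps from a neighbourhood of $S$ in $V$ to a Stein manifold $Z$. Suppose that each $\Theta_\tau$ is injective on $S$ and locally biholomorphic along $S$, and that $\Theta_\tau(S)$ is $\hol(Z)$-convex. Then all $\Theta_\tau$ are injective on one neighbourhood of $S$, and for all small $\epsilon>0$ every $\Theta_\tau(\epsilon T)$ is $\hol(Z)$-convex.
\end{lemma}

\begin{proof}
By compactness there is a neighbourhood $O$ of $S$ on which all $\Theta_\tau$ are injective. Fix $\tau_0$, and choose a Stein Runge open set $O'\subset Z$ with $\Theta_{\tau_0}(S)\subset O'\Subset\Theta_{\tau_0}(O)$. For $\tau$ near $\tau_0$ and small $\epsilon$ we have $\Theta_\tau(\epsilon T)\subset O'\subset\Theta_\tau(O)$. Composing functions on $V$ with $\Theta_\tau^{-1}$ shows that $\Theta_\tau(\epsilon T)$ is $\hol(O')$-convex, hence $\hol(Z)$-convex. Finitely many $\tau_0$ suffice.
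\end{proof}

\section{Attaching Discs}\label{sec:discs}

From now on $Y$, $r$ and $X$ are as in Theorem~\ref{thm:main}. Fix an integer $d>0$ which is the value of $c_1(Y)$ on an element of $\pi_2(Y)$. Embed $Y$ as a closed submanifold of some $\C^l$. Then $X\subset\C^l\times\C^r$, with coordinates $z=(y,t)$ and $t=(t_1,\dots,t_r)$. Put
\[
Z=\C\times X,\qquad Y_1=Y\times\C_{t_1},\qquad\text{so that}\quad X=Y_1\times\C^{r-1}.
\]

Consider finitely many maps $c_j=(a_j,b_j):\C^*\to X$, $j=1,\dots,q$, and an integer $N\geq1$. We call these data \emph{admissible} if
\begin{itemize}
\item each $a_j:\C\to Y$ is entire, and each $b_j:\C^*\to\C^r$ is a Laurent polynomial with a pole of order $N$ at $0$;
\item the numbers $\lambda_j=\lim_{w\to0}w^Nb_{j,1}(w)$, where $b_{j,1}$ is the first component, are nonzero and pairwise distinct;
\item the graphs of the $b_j$ are pairwise disjoint.
\end{itemize}
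The graphs $C_j$ of the $c_j$ are then disjoint closed curves in $Z$.

Let $k\geq1$. Take $q+1$ copies of $\C\times\C^{l+r}$, called charts. Chart $0$ has coordinates $(w,z)$. Chart $j\geq 1$ has coordinates $(w,\eta)$, and is glued to chart $0$ over $\{w\neq0\}$ by
\begin{equation}\label{glue}
z=c_j(w)+w^k\eta .
\end{equation}
Call the result $\widetilde D_k$, and let $D_k$ be the closure in $\widetilde D_k$ of the subset $Z$ of chart $0$.

\begin{lemma}\label{stein}
$D_k$ is a Stein manifold over $\C$ containing $Z$ as an open subset. The complement $D_k\setminus Z$ is a union of hypersurfaces $H_j\cong\C^n$, $j=1,\dots,q$. Together with $\{0\}\times X$, these are the connected components of the fibre over $0$. The graph of $c_j$ extends to a holomorphic section of $D_k$ over $\C$ whose value at $0$ lies in $H_j$.
\end{lemma}

\begin{proof}
Adding $w^k$ times an entire map to $c_j$ only changes the coordinates in chart $j$. So $\widetilde D_k$ is obtained by an algebraic gluing. The function $u=w^Nt_1$ is regular on $\widetilde D_k$. On the fibre over $0$ of chart $j$ it takes the value $\lambda_j$, where $\lambda_0=0$. The functions $u_j=\prod_{i\neq j}(u-\lambda_i)$, $0\le j\le q$, generate the unit ideal, and $\{u_j\neq0\}$ is a principal open subset of chart $j$. Hence $\widetilde D_k$ is an affine variety \cite[II, Exercise 2.17]{Ha}.

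Let $G$ be a submersion defining $Y$ near $a_j(0)$, and write $\eta=(\eta',\eta'')\in\C^l\times\C^r$. The function $w^{-k}G(a_j(w)+w^k\eta')$ is holomorphic near $\{w=0\}$, and restricts there to $dG_{a_j(0)}(\eta')$. So it defines $D_k$ as a closed submanifold on which $w$ is a submersion, and $H_j=T_{a_j(0)}Y\times\C^r$. The section is $\eta=0$.
\end{proof}

Forgetting the coordinates $t_2,\dots,t_r$ gives in the same way a Stein manifold $M_k\supset\C\times Y_1$; the disjointness of the graphs was not used above. By \eqref{glue}, the projection $D_k\to M_k$ is an affine bundle with fibre $\C^{r-1}$.

\begin{lemma}\label{crit}
Let $S\subset Z$ be compact and $\hol(Z)$-convex. Suppose that some $h\in\hol(D_k)$ vanishes on $D_k\setminus Z$ and satisfies $|h-1|<1$ on $S$. Then $S$ is $\hol(D_k)$-convex. The same holds with $\C\times Y_1\subset M_k$ in place of $Z\subset D_k$.
\end{lemma}

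\begin{proof}
Let $x$ be a point of the $\hol(D_k)$-hull of $S$. Then $|h(x)-1|<1$, so $x\in Z$. If $g$ is a polynomial in $(w,z)$, then $gh^m\in\hol(D_k)$ for some $m$. On $S\cup\{x\}$ the function $1/h$ is a uniform limit of polynomials in $h$. Hence $g$ is a uniform limit there of functions in $\hol(D_k)$, and $|g(x)|\leq\max_S|g|$. Since $S$ is polynomially convex, $x\in S$.
\end{proof}

The next lemma says that a compact set stays convex if the curves avoid it over a ray.

\begin{lemma}\label{protect}
Let $K\subset Z$ be compact and $\hol(Z)$-convex. Suppose that for each $j$ there is a ray from $0$ to $\infty$ in $\C$ over which $C_j$ does not meet $K$. Then $K$ is $\hol(D_k)$-convex for all large $k$.
\end{lemma}

\begin{proof}
Choose a Stein Runge neighbourhood $O\Subset Z$ of $K$ such that $\overline O$ has the same property, and let $C=\bigcup C_j$. The compact set $w(C_j\cap\overline O)$ misses a closed ray starting at $0$. By Runge's theorem there are polynomials $\pi_j(w)$ with $\pi_j(0)=0$ which are as close to $1$ on this set as we like.

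The graphs of the $b_j$ are disjoint closed algebraic curves. So there is a polynomial $g_0(w,t)$ equal to $\pi_j-1$ on each $C_j$. The restriction map $\hol(O)\to\hol(O\cap C)$ is surjective, hence open. Therefore, if the $\pi_j$ are close enough to $1$, there is $g_1\in\hol(O)$ with $g_1=g_0$ on $O\cap C$ and $|g_1|<1/2$ on $K$.

Let $\mathcal P=\hol(\C)[z]$ be the ring of polynomials in $z$ with coefficients entire in $w$. The ideal sheaf of $C_j$ is generated by the components of $w^N(z-c_j(w))$. So the ideal sheaf of $C$, which is the product of these, is generated by finitely many $P_\mu\in\mathcal P$. By Cartan's theorem B we have $g_1-g_0=\sum f_\mu P_\mu$ with $f_\mu\in\hol(O)$. Approximate the $f_\mu$ on $K$ by polynomials $\tilde f_\mu$, and put
\[
h=1+g_0+\sum\tilde f_\mu P_\mu\in\mathcal P.
\]
Then $|h-1|<1$ on $K$ and $h=\pi_j$ on $C_j$. If $e$ is the degree of $h$ in $z$, then in chart $j$
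\[
h(w,c_j(w)+w^k\eta)=\pi_j(w)+O(w^{k-Ne}).
\]
For $k>Ne$, the function $h$ is therefore holomorphic on $D_k$ and vanishes on every $H_j$. Now apply Lemma~\ref{crit}.
\end{proof}

We now embed compact pieces of $D_k$ back into $Z$. This is the only place where the hypotheses on $c_1(Y)$ and on $r$ are used.

\begin{proposition}\label{embed}
Suppose that $d$ divides $k$. Let $T\subset D_k$ be compact and $\hol(D_k)$-convex. Let $S_1,\dots,S_\nu\subset Z$ be compact $\hol(Z)$-convex sets, each lying over an $\hol(M_k)$-convex compact subset of $\C\times Y_1$. Let $O\Subset D_k$ be an open set containing $T$ and all $S_i$. Then there is an injective holomorphic map $\psi$ over $\C$, from a neighbourhood of $\overline O$ into $Z$, such that
\begin{enumerate}
\item $\psi(T)$ is $\hol(Z)$-convex;
\item each $\psi|_{S_i}$ is a uniform limit of elements of $\Aut_\C(X)$.
\end{enumerate}
\end{proposition}

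\begin{proof}
Write $M=M_k$, and let $T^v$ denote the tangent bundle along the fibres of $w$. Since $M$ is Stein, the affine bundle $D_k\to M$ has a holomorphic section. This identifies $D_k$ with a vector bundle $V\to M$ of rank $r-1$. Over $\C\times Y_1$ the bundle $V$ is trivial, and the identification is an automorphism $\beta\in\Aut_\C(X)$ which translates $(t_2,\dots,t_r)$.

\emph{Step 1: embedding $M$ with normal bundle $V$.} The manifold $M$ is obtained from $\C\times Y_1$ by adding $q$ disjoint contractible closed hypersurfaces. Up to homotopy this attaches $q$ two-cells, namely the sections $\eta=0$ over $\overline\Delta$. The boundary of the $j$-th cell bounds a disc in $\C\times Y_1$ whose $Y$-component is $a_j|_{\overline\Delta}$. The cell and this disc form a sphere $\Sigma_j$, and
\[
M\simeq Y\vee\Sigma_1\vee\dots\vee\Sigma_q.
\]

The bundle $T^vM\oplus V$ is the restriction of $T^vD_k$ to the zero section. Over $\C\times Y_1$ it is the pullback of $TY_1\oplus\C^{r-1}$. By \eqref{glue}, its clutching function over $\Sigma_j$ is $w^k$ times the identity matrix of size $n$. So its Chern number on $\Sigma_j$ is $\pm nk$, a multiple of $d$. Consequently there is a continuous map $\phi:M\to Y_1$, homotopic on $\C\times Y_1$ to the projection, with
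\begin{equation}\label{stable}
\phi^*TY_1\oplus\C^{r-1}\cong T^vM\oplus V.
\end{equation}
By (D1) and (D2) we may take $\phi$ holomorphic.

We have $\dim M=\dim Y+2$, so $r-1\geq2\dim M+1$, and there is a proper holomorphic embedding $\kappa:M\to\C^{r-1}$. Then $\iota=(w,\phi,\kappa):M\to Z$ is a proper embedding over $\C$. By \eqref{stable} its normal bundle is stably isomorphic to $V$. Both bundles have rank $r-1>\dim M$, and $M$ has the homotopy type of a complex of real dimension at most $\dim M$. So they are topologically isomorphic, and holomorphically isomorphic by Grauert's theorem. Hence there is a holomorphic bundle injection $A:V\to\iota^*T^vZ$ whose image is complementary to $T^vM$.

\emph{Step 2: the map $\psi$.} Let $\varrho$ be a holomorphic retraction of a neighbourhood of $Y$ in $\C^l$ onto $Y$, extended by the identity in $w$ and $t$. Put
\[
\Theta(x,v)=\varrho\big(\iota(x)+A(x)v\big),\qquad x\in M,\ v\in V_x .
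\]
Near the zero section this is a map over $\C$, and it is locally biholomorphic along the zero section. We set $\psi(x,v)=\Theta(x,\epsilon v)$ with $\epsilon>0$ small. Apply Lemma~\ref{thin} to the $\hol(M)$-hull of the projection of $\overline O$, whose image under $\iota$ is $\hol(Z)$-convex. It shows that $\psi$ is defined and injective near $\overline O$, and that (1) holds.

\emph{Step 3: approximation by automorphisms.} We now work over $\C\times Y_1\subset M$, where $V$ is trivial. By (D2) with interpolation, there are maps $\phi_\tau:\C\times Y_1\to Y_1$, holomorphic jointly with $\tau\in\C$, such that $\phi_0$ is the projection and $\phi_1=\phi$. Each $\iota_\tau=(w,\phi_\tau,\kappa)$ is an injective immersion.

The normal bundles of the $\iota_\tau$ form one holomorphic bundle over $\C\times Y_1\times\C$. It is trivial for $\tau=1$. By Grauert's theorem it has a holomorphic trivialization which agrees at $\tau=1$ with the one given by $A$. For each $\tau$, the holomorphic lifts of this trivialization to $\iota_\tau^*T^vZ$ form a nonempty affine space. So we can choose lifts $A_\tau$, smooth in $\tau\in[0,1]$, with $A_1=A$. Since $\iota_0$ is a graph over $\C\times Y_1$, we can also require that $A_0$ take values in the factor $\C^{r-1}$.

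Define $\Theta_\tau$ from $\iota_\tau$ and $A_\tau$ as in Step 2. Then $\Theta_1=\Theta$, while
\[
\Theta_0(x,v)=\big(x,\kappa(x)+A_0(x)v\big)
\]
belongs to $\Aut_\C(X)$.

Let $S\subset\C\times Y_1$ be an $\hol(M)$-convex compact set over which $S_i$ lies. Then $\kappa(S)$ is polynomially convex. By the Oka--Weil theorem, $(w,\phi_\tau)$ is a uniform limit on $S$ of polynomials in $\kappa$. Hence $\iota_\tau(S)$ is $\hol(Z)$-convex. Apply Lemma~\ref{thin} to the trivial bundle over $\C\times Y_1$ and to the compact set $\beta(S_i)$. For small $\epsilon$, the maps $\Theta_\tau(x,\epsilon v)$ composed with $\beta$ form an isotopy near $S_i$ with $\hol(Z)$-convex images of $S_i$. It starts at an element of $\Aut_\C(X)$ and ends at $\psi$. Now (2) follows from Theorem~\ref{AL}.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

Let $D$ be a manifold over $\C$ with fibres of dimension $n$. Fix a point $p\in D$ with $w(p)=0$, and a norm on the line $\det T^v_pD$. A \emph{tube of size $s$} in $D$ is an injective holomorphic map $F:\Delta_s\times\B_s\to D$ over $\C$ such that $F(0,0)=p$ and the vertical Jacobian of $F$ at $(0,0)$ has norm at least $1$. By Hurwitz's theorem, a locally uniform limit of tubes is a tube.

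Let $X_R$ be the intersection of $X$ with the closed polydisc of radius $R$ in $\C^{l+r}$. The following proposition is the inductive step.

\begin{proposition}\label{step}
Let $K\subset Z$ be a compact $\hol(Z)$-convex set containing $p$, and let $\Omega$ be an open neighbourhood of $K$. Let $2<s<\rho<s'<3\leq R$, and assume that $K\subset L=\overline\Delta_R\times X_R$. Let $A_1,\dots,A_\nu\subset\overline\Delta_R$ be polynomially convex compact sets, each of which either lies in $\Delta$ or omits $0$.

Then there are a Stein manifold $D$ over $\C$ containing $Z$ as an open subset, a Stein neighbourhood $\Omega'\Subset D$ of the $\hol(D)$-hull $\widehat L$ of $L$, and an injective holomorphic map $\psi:\Omega'\to Z$ over $\C$ with relatively compact image, with the following properties.
\begin{enumerate}
\item[(a)] $K$ is $\hol(D)$-convex, and $\psi(\widehat L)$ is $\hol(Z)$-convex.
\item[(b)] For each $i$ there are $\alpha\in\Aut_\C(X)$ for which $\alpha^{-1}\circ\psi$ is arbitrarily close to the identity on $A_i\times X_R$.
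\item[(c)] Let $F$ be a tube of size $s'$ in $\Omega'$ with $F(\Delta_s\times\B_s)\not\subset\Omega$. Then there is a holomorphic section $\sigma$ of $\Omega'$ over $\overline\Delta_\rho$ such that $\sigma(\partial\Delta_\rho)\subset F(\Delta_{s'}\times\B_\rho)$, while $\sigma(0)$ is not in the image of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Gamma=\partial\Delta_\rho$. Let $\mathcal F$ be the family of tubes $F$ of size $s'$ in $Z$ which take values in $L$ and satisfy $F(\overline\Delta_s\times\overline\B_s)\not\subset\Omega$. By Montel's theorem $\mathcal F$ is compact.

\emph{Step 1: one curve for each tube.} Let $F\in\mathcal F$. For some $\zeta_0\in\overline\B_s$, the section
\[
w\mapsto F(w,\zeta_0)=(w,y(w),t(w))
\]
leaves $K$ over $\overline\Delta_s$. Since $K$ is $\hol(Z)$-convex, the maximum principle gives $w_0\in\Gamma$ with $F(w_0,\zeta_0)\notin K$. By (D2), approximate $y$ on $\overline\Delta_\rho$ by an entire map $a:\C\to Y$. We do this so closely that $(w,a(w),t(w))$ lies in the open set $F(\Delta_{s'}\times\B_\rho)$ for all $w\in\Gamma$, and outside $K$ for $w=w_0$.

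Let $I$ be the part of the ray through $w_0$ on which $1\leq|w|\leq R$. The slice of $K$ over $(w_0,a(w_0))$ is polynomially convex in $\C^r$, so its complement is connected. Join $t(w_0)$ in this complement to a point $t^*$ with $|t^*_2|>R$. Run through this path over a very short subinterval of $I$ on each side of $w_0$, and stay at $t^*$ on the rest of $I$. This extends $t|_\Gamma$ continuously to $\Gamma\cup I$, with $(w,a(w),t(w))\notin K$ on $I$.

By Mergelyan's theorem, approximate the extension by a Laurent polynomial $b$. The map $c=(a,b)$ then has the following properties.
\begin{enumerate}
\item[(i)] Its graph over $\Gamma$ lies in $F(\Delta_{s'}\times\B_\rho)$.
\item[(ii)] Its graph over $I$ misses $K$, and the second component of $b$ has modulus greater than $R$ on $I\cap\overline\Delta_2$.
\end{enumerate}

\emph{Step 2: admissible data.} Property (i) persists under small changes of $F$ and of $c|_\Gamma$. By compactness, finitely many maps $c_j=(a_j,b_j)$, $j=1,\dots,q$, serve for all of $\mathcal F$, and still do so after a small perturbation over $\Gamma$.

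Choose $N$ very large, in particular larger than all pole orders, and add $j\,(3/(2w))^N$ to the first component of $b_j$. Then add small generic constant vectors to the $b_j$, to make their graphs disjoint. The resulting data are admissible, with $\lambda_j=j(3/2)^N$.

On $\{|w|\geq2\}$ the change is arbitrarily small, and the second components have barely changed anywhere. On $\{0<|w|\leq1\}$ the new first components have modulus greater than $R$. Together with (ii), this shows that each $C_j$ misses $K$ over an entire ray. Moreover,
\begin{equation}\label{net}
\text{for each $F\in\mathcal F$ there is $j$ with } C_j|_\Gamma\subset F(\Delta_{s'}\times\B_\rho).
\end{equation}
We also take $N$ so large that $h=\prod_j(1-w^Nt_1/\lambda_j)$ satisfies $|h-1|<1$ whenever $|w|\leq1$ and $|t_1|\leq R+1$. The curves and $N$ are now fixed. We shall take $D=D_k$ for a large multiple $k$ of $d$.

\emph{Step 3: property (c).} Put
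\[
P=\prod_jw^N\big(t_1-b_{j,1}(w)\big).
\]
This is a polynomial which does not vanish identically on $Z$, and which is $O(w^k)$ in each chart $j\geq1$. Every coordinate $z_i$ has a pole of order at most $N$ along $H_j$. Hence, with $m=\lfloor k/N\rfloor$, the functions $w^Nz_i$ and $z_i^mP$ are holomorphic on $D_k$. Choose a Stein neighbourhood $\Omega'_k\Subset D_k$ of the hull of $L$ on which
\begin{equation}\label{bounds}
|w^Nz_i|\leq2R^{N+1}\quad\text{and}\quad|z_i^mP|\leq2R^m\max_L|P|\qquad\text{for all } i.
\end{equation}
We claim that (c) holds for $\Omega'=\Omega_k'$ when $k$ is large.

Otherwise there are tubes $F_k$ in $\Omega'_k$ violating (c), for a sequence $k\to\infty$. The connected set $F_k(\{0\}\times\B_{s'})$ contains $p$, so it lies in $\{0\}\times X$. Thus $F_k$ takes values in $Z$. By the first bound in \eqref{bounds} and the maximum principle in $w$, the $F_k$ are locally uniformly bounded. A subsequence converges to a tube $F$ in $Z$.

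Take $m$-th roots in the second bound and let $k\to\infty$. This gives $|z_i\circ F|\leq R$ wherever $P\circ F\neq0$. That set is dense because $F$ is open. So $F$ takes values in $L$, and $F\in\mathcal F$.

Choose $j$ as in \eqref{net}. Then $C_j|_\Gamma\subset L$, and $C_j|_\Gamma\subset F_k(\Delta_{s'}\times\B_\rho)$ for large $k$ in the subsequence. Let $\sigma$ be the section of $D_k$ over $\overline\Delta_\rho$ which extends the graph of $c_j$. Its boundary lies in $L$, so it lies in the hull of $L$, and hence in $\Omega_k'$. But $\sigma(0)\in H_j$ is not in $Z$, so it is not in the image of $F_k$. Thus $F_k$ satisfies the conclusion of (c), a contradiction.

\emph{Step 4: properties (a) and (b).} By Lemma~\ref{protect}, $K$ is $\hol(D_k)$-convex for large $k$. Fix a multiple $k$ of $d$ for which both this and (c) hold.

The set $S_i=A_i\times X_{R+1}$ lies over
\[
S_i'=\{(w,y,t_1)\in A_i\times Y_1;\ \text{all coordinates of }(y,t_1)\text{ have modulus at most }R+1\}.
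\]
Each $S_i'$ is $\hol(M_k)$-convex by Lemma~\ref{crit}. If $A_i\subset\Delta$, use the function $h$ from Step 2. If $0\notin A_i$, use a polynomial in $w$ which vanishes at $0$ and is close to $1$ on $A_i$.

Apply Proposition~\ref{embed} with $T=\widehat L$ and with $O$ containing $\Omega'$ and all $S_i$. This gives $\psi$ and completes (a). Since $X_R$ lies in the interior of $X_{R+1}$, approximation of $\psi$ on $S_i$ gives (b).
\end{proof}

\begin{theorem}\label{thm:C}
There is a Stein bundle $E\to\C$ with fibre $X$ which is trivial over $\Delta$ and is not trivial over $\Delta_3$.
\end{theorem}

\begin{proof}
Cover $\C$ by $U^1=\Delta$, $U^2=\C\setminus[0,\infty)$ and $U^3=\C\setminus(-\infty,0]$. Exhaust each $U^i$ by polynomially convex compact sets $A^i_m$, $m\geq0$, with $A^i_m\subset\operatorname{int}A^i_{m+1}$. Fix numbers $2<s_1<s_2<\dots<5/2$.

\emph{The construction.} Start with a point $p_1\in\{0\}\times X$ and any norm on $\det T^v_{p_1}Z$. Let $K_1=\{p_1\}$, let $\Omega_1\Subset\Delta\times X$ be an open neighbourhood of $p_1$, and put $g_1^i=\id$ and $\epsilon_0=1$.

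Suppose that $p_m\in K_m\subset\Omega_m\Subset Z$ and $g^i_m\in\Aut_\C(X)$, $i=1,2,3$, have been defined. Choose $R_m\geq m+2$ so large that $A_m^i\subset\Delta_{R_m}$, and that the interior of $L_m=\overline\Delta_{R_m}\times X_{R_m}$ contains $\overline\Omega_m$ and the sets $(g_m^i)^{-1}(A^i_m\times X_m)$. Next choose $0<\epsilon_m<\epsilon_{m-1}/2$ with the following property, for each $i$:
\begin{itemize}
\item[($\ast$)] every holomorphic map over $\C$ into $Z$ which is $2\epsilon_m$-close to $g^i_m$ on the interior of $A^i_m\times X_{R_m}$ is injective on $\Omega_m\cap w^{-1}(A^i_{m-1})$, and its image contains $A^i_{m-1}\times X_m$.
\end{itemize}

Apply Proposition~\ref{step} to $K_m$, $\Omega_m$, $L_m$ and the three sets $A_m^i$, with $s=s_m$, $s'=s_{m+1}$ and some $\rho_m$ between them. We obtain $D_m$, $\Omega'_m$ and $\psi_m$. Put
\[
K_{m+1}=\psi_m(\widehat L_m),\qquad\Omega_{m+1}=\psi_m(\Omega'_m),\qquad p_{m+1}=\psi_m(p_m),
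\]
and transport the norm at $p_m$ by $\psi_m$. By (b) there are $g^i_{m+1}=g_m^i\circ\alpha^{-1}\in\Aut_\C(X)$ with
\begin{equation}\label{tele}
|g^i_{m+1}\circ\psi_m-g^i_m|<\epsilon_m\quad\text{on }A^i_m\times X_{R_m}.
\end{equation}

Let $E$ be the direct limit of the open embeddings $\psi_m:\Omega_m\to\Omega_{m+1}$. It is a manifold over $\C$ with a base point $p$. We regard $\Omega_m\subset L_m\subset\Omega_m'=\Omega_{m+1}$ as subsets of $E$.

\emph{$E$ is Stein.} The compact sets $K_m$ exhaust $E$, and $K_m\subset\operatorname{int}K_{m+1}$. By (a), $K_m$ is holomorphically convex in the Stein neighbourhood $\Omega_{m+1}$ of $K_{m+1}$. Repeated use of the Oka--Weil theorem shows that every function holomorphic near $K_m$ is a uniform limit on $K_m$ of functions in $\hol(E)$. Hence $\hol(E)$ separates points and every $K_m$ is $\hol(E)$-convex.

\emph{$E$ is a bundle.} By \eqref{tele}, the maps $g^i_m$ converge locally uniformly on $E|_{U^i}$ to a holomorphic map $g^i:E|_{U^i}\to U^i\times X$ over $\C$. This map is $2\epsilon_m$-close to $g^i_m$ on $A^i_m\times X_{R_m}$. By ($\ast$) it is injective and surjective, so it is a trivialization.

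\emph{$E$ is not trivial over $\Delta_3$.} Suppose that $\Phi:\Delta_3\times X\to E|_{\Delta_3}$ is a trivialization, with $\Phi(0,x_0)=p$. Take $\chi$ as in (D3), and put
\[
F(w,\zeta)=\Phi(w,\chi(\lambda\zeta)).
\]
We fix $\lambda>0$ so large that $F$ restricts to a tube of each size less than $3$. Since $F(\overline\Delta_{5/2}\times\overline\B_{5/2})$ is compact, the inclusion
\begin{equation}\label{desc}
F(\Delta_{s_m}\times\B_{s_m})\subset\Omega_m
\end{equation}
holds for all large $m$.

Suppose that \eqref{desc} holds for $m+1$ but not for $m$. Then (c) gives a holomorphic section $\sigma$ of $E$ over $\overline\Delta_{\rho_m}$ whose boundary lies in $F(\Delta_3\times\B_{\rho_m})$, and with $\sigma(0)\notin F(\{0\}\times\B_{s_{m+1}})$. The $X$-component of $\Phi^{-1}\circ\sigma$ is a holomorphic disc with boundary in the $\hol(X)$-convex set $\chi(\lambda\overline\B_{\rho_m})$. So its centre lies in this set too, which says that $\sigma(0)\in F(\{0\}\times\overline\B_{\rho_m})$. This is a contradiction.

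By descending induction, \eqref{desc} holds for $m=1$. This is impossible, because $s_1>2$ and $\Omega_1$ lies over $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be the bundle of Theorem~\ref{thm:C}. It is topologically trivial because $\C$ is contractible. Let $r_0\in[1,3]$ be the supremum of the radii $s$ for which $E|_{\Delta_s}$ is trivial.

Choose $f\in\hol(W)$ which vanishes at some point where its differential is nonzero. There is then a holomorphic map $\gamma:\Delta_\delta\to W$ with $f\circ\gamma=\id$. For $\lambda>3/\delta$ let $E_\lambda$ be the pullback of $E$ by $\lambda f$. It is topologically trivial, and it is Stein, being a closed submanifold of $W\times E$.

The supremum of the radii $s$ for which $\gamma^*E_\lambda$ is trivial over $\Delta_s$ equals $r_0/\lambda<\delta$. Hence the bundles $E_\lambda$ are nontrivial and pairwise non-isomorphic over $W$.
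\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $E$ be the bundle of Theorem~\ref{thm:C}. Embed it over $\C$ as a closed submanifold of $\C\times\C^{m_1}$, and recall that $X\subset\C^{m_2}$, where $m_2=l+r$. In $\C^m=\C^{m_1}\times\C^{m_2}$ consider the submanifolds $E_w\times\{0\}$ and $X_0=\{0\}\times X$.

Let $g:E|_U\to U\times X$ be a trivialization. By Cartan's theorem B, the fibre components of $g$ and of $g^{-1}$ extend to holomorphic maps $G:U\times\C^{m_1}\to\C^{m_2}$ and $G':U\times\C^{m_2}\to\C^{m_1}$. The shear $(\xi,\eta)\mapsto(\xi,\eta+G(w,\xi))$, followed by the shear $(\xi,\eta)\mapsto(\xi-G'(w,\eta),\eta)$, maps $E_w\times\{0\}$ onto $X_0$. This gives the local solutions.

The local solutions define a principal bundle over $\C$ for the stabilizer of $X_0$ in $\Aut(\C^m)$. This bundle has a continuous section because $\C$ is contractible, and a section is a global solution. A holomorphic global solution would trivialize $E$.
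\end{proof}

\section{Concluding Remarks}\label{sec:last}

Let $H\subset\Aut(\C^m)$ be the stabilizer of $X_0$. For stabilizers of finitely many points, Grauert's principle holds for all bundles pulled back from the corresponding homogeneous space of $\Aut(\C^m)$ \cite[Corollary 5.4]{KR}. The last proof shows that this fails for $H$.

\begin{corollary}
There is a holomorphic principal $H$-bundle over $\C$ which is not holomorphically trivial, although the associated bundle with fibre $\C^m$ is holomorphically trivial.
\end{corollary}

Over the disc, the total space itself differs from the product.

\begin{corollary}
There is a Stein manifold which is a holomorphic fibre bundle over $\Delta$ with fibre $X$, and which is not biholomorphic to $\Delta\times X$.
\end{corollary}

\begin{proof}
Take $E|_{\Delta_3}$. By (D3), bounded holomorphic functions on $X$ are constant. So a biholomorphism $\Delta_3\times X\to E|_{\Delta_3}$ maps fibres to fibres and covers an automorphism of $\Delta_3$. It would therefore yield a trivialization.
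\end{proof}

Finally we explain the hypothesis on $c_1$. The attached discs are thin because the gluing \eqref{glue} contracts all $n$ directions by the factor $w^k$, and it is this thinness which gives the second bound in \eqref{bounds}. The same factor produces spheres in $D_k$ with Chern number $\pm nk$. No neighbourhood of such a sphere embeds in $\C^{n+1}$. A gluing with Chern number zero has to expand some direction, and then our control of the hull $\widehat L$ is lost. We are left with the following question: is every Stein bundle with fibre $\C^n$ over a Stein manifold isomorphic to a vector bundle?

\end{document}
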